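\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Pogorelov type estimates]
{A short proof of Pogorelov type estimates and rigidity for $(n-1)$-Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tu's Pogorelov type $C^2$ estimate for admissible solutions of $\sigma_{n-1}(\nabla^2u)=\psi(x,u,\nabla u)$. The concavity inequality behind the estimate is obtained by factoring $\sigma_{n-1}$ and applying the Cauchy--Schwarz inequality. It holds on the whole G{\aa}rding cone with explicit constants, and its proof does not distinguish between semi-convex and non-semi-convex points. The rigidity of entire solutions with quadratic growth follows from the same computation.

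{\em Mathematics Subject Classification:} Primary 35J60, Secondary 35B45.

{\em Keywords:} Hessian equations, concavity inequality, Pogorelov type estimates, rigidity.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$ and let $\Omega$ be a bounded domain in $\mathbb R^n$. This note concerns the case $k=n-1$ of the Dirichlet problem
\begin{equation}\label{Eq}
\left\{
\begin{aligned}
&\sigma_k(\nabla^2u)=\psi(x,u,\nabla u) &&\text{in }\Omega,\\
&u=0 &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Here $\psi=\psi(x,z,p)$ is positive, and $\sigma_k(\nabla^2u)$ is the $k$-th elementary symmetric function of the eigenvalues $\lambda_1\geq\cdots\geq\lambda_n$ of $\nabla^2u$. We call $u$ admissible if the vector of eigenvalues lies everywhere in the cone $\Gamma_k$ of \eqref{cone}.

A Pogorelov type estimate is a bound for $(-u)^\beta|\nabla^2u|$. Pogorelov \cite{Po} found the first one, for the Monge--Amp\`ere equation, and Chou--Wang \cite{CW} treated every $k$ when $\psi$ does not involve $\nabla u$. With a gradient term, the usual use of the concavity of $\sigma_k^{1/k}$ no longer controls the third derivatives. Li--Ren--Wang \cite{LRW} overcame this for $(k+1)$-convex solutions, and Zhang \cite{Zh} for semi-convex ones. Building on the curvature estimates of Ren--Wang \cite{RW} and Lu--Tsai \cite{LT}, Tu \cite{Tu} showed that admissibility suffices when $k=n-1$. Our purpose is to give a simpler proof of that theorem.

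\begin{theorem}[Tu]\label{main}
Let $k=n-1$ and $0<\psi\in C^{1,1}(\overline\Omega\times\mathbb R\times\mathbb R^n)$. Every admissible solution $u\in C^4(\Omega)\cap C^2(\overline\Omega)$ of \eqref{Eq} satisfies
\[
(-u)^\beta|\nabla^2u|\leq C\quad\text{in }\Omega,
\]
with positive constants $\beta$ and $C$ depending only on $n$, $\sup_\Omega|u|$, $\sup_\Omega|\nabla u|$, $\|\psi\|_{C^{1,1}}$ and $\inf_\Omega\psi(x,u,\nabla u)$.
\end{theorem}

The norm of $\psi$ is needed only near the set of values of $(x,u,\nabla u)$.

Such estimates bear on the question, discussed by Chang--Yuan \cite{CY}, of when an entire solution of $\sigma_k(\nabla^2u)=1$ must be quadratic. Under a quadratic lower bound for $u$, this was proved for strictly convex solutions in \cite{BCGJ}, for $(k+1)$-convex solutions in \cite{LRW}, and for semi-convex solutions in \cite{Zh}. We also recover the second theorem of \cite{Tu}. It has since been extended to $2k>n$ by Wang \cite{Wa}; see also Hu--Jiao \cite{HJ}.

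\begin{theorem}[Tu]\label{rigid}
Let $u$ be an admissible solution of $\sigma_{n-1}(\nabla^2u)=1$ in $\mathbb R^n$. If there are constants $c,c_0>0$ with $u(x)\geq c|x|^2-c_0$ for all large $|x|$, then $u$ is a quadratic polynomial.
\end{theorem}

The difficulty of both theorems lies in one algebraic inequality, which we prove in the following form. We write $F=\sigma_{n-1}(\lambda)$, $F^{ii}=\partial F/\partial\lambda_i$ and $F^{ii,jj}=\partial^2F/\partial\lambda_i\partial\lambda_j$, and we fix
\[
\delta=\frac1{n(2n-3)}.
\]

\begin{lemma}\label{key}
Let $\lambda\in\Gamma_{n-1}$ with $\lambda_1=\cdots=\lambda_m>\lambda_{m+1}\geq\cdots\geq\lambda_n$, where $1\leq m\leq n$. If $\xi\in\mathbb R^n$ and $\xi_i=0$ for $1<i\leq m$, then
\begin{equation}\label{conc}
-\sum_{i\neq j}F^{ii,jj}\xi_i\xi_j+\frac3F\Big(\sum_iF^{ii}\xi_i\Big)^2
+2\sum_{i>m}\frac{F^{ii}\xi_i^2}{\lambda_1-\lambda_i}
\geq(1+\delta)\frac{F^{11}\xi_1^2}{\lambda_1}.
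\end{equation}
\end{lemma}

\begin{remark}
Ren--Wang \cite{RW} obtained a related inequality by a long direct computation. In \cite{Tu}, inequality \eqref{conc} is proved with other constants, for large $\lambda_1$, in two cases. For very negative $\lambda_n$ the proof refines a determinant computation of \cite{LT}. Otherwise it adapts the proof of Zhang's semi-convex inequality \cite{Zh}.

The recent proofs for a wider range of $k$ also have two cases. Yan \cite{Yan}, whose curvature estimates cover $2k\geq n$, combines an optimal constrained concavity estimate with an analysis of G{\aa}rding roots. Yang \cite{Yang}, for $3\leq k<n<2k$, combines fractional-linear substitutions in hyperbolic polynomials with Zhang's inequality.

The proof below is specific to $k=n-1$. It takes about a page, has no cases, does not need $\lambda_1$ to be large, and uses only the classical facts in Proposition \ref{basic}. We write $F=F^{11}s$ and split $\xi_1$ into two parts. The Cauchy--Schwarz inequality controls these parts with weights $s$ and $d$, and the weights add up to exactly $\frac n{n-1}\lambda_1$.
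\end{remark}

\begin{remark}
Several ingredients come from earlier work. Concavity of Hessian quotients is applied to such third order terms in \cite{GRW,Zh}, and our factorization of $F$ also occurs in \cite[Section 3]{Yan}. Lu--Tsai \cite{LT} used the reciprocals $1/\lambda_i$ to reach a rank one perturbation of a diagonal matrix, and our matrix $R$ has that shape too. The new step is the identity \eqref{Rv}, together with the matching of weights just described. The maximum principle argument is standard, and its test functions are those of \cite{Tu}.
\end{remark}

Section 2 collects standard facts. Lemma \ref{key} is proved in Section 3, Theorem \ref{main} in Section 4, and Theorem \ref{rigid} in Section 5.

\section{Preliminaries}

For $\lambda\in\mathbb R^N$ let $\sigma_k(\lambda)=\sum_{i_1<\cdots<i_k}\lambda_{i_1}\cdots\lambda_{i_k}$, with $\sigma_0=1$, and let
\begin{equation}\label{cone}
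\Gamma_k=\{\lambda\in\mathbb R^N:\ \sigma_j(\lambda)>0\text{ for }1\leq j\leq k\}.
\end{equation}
The vectors $(\lambda|i)$ and $(\lambda|ij)$ are obtained by deleting the indicated entries.

\begin{proposition}\label{basic}
Let $1\leq k\leq N$.
\begin{enumerate}
\item The cone $\Gamma_k$ is convex, and $\sigma_k^{1/k}$ is concave on it.
\item If $\lambda\in\Gamma_k$, then $(\lambda|i)\in\Gamma_{k-1}$ for every $i$.
\item On $\mathbb R^N$ the functions $E_j=\sigma_j/\binom Nj$ satisfy Newton's inequalities $E_{j-1}E_{j+1}\leq E_j^2$ for $0<j<N$. In particular $\sigma_{j-1}\sigma_{j+1}\leq\sigma_j^2$.
\item If $k<N$, then $\sigma_{k+1}/\sigma_k$ is concave on $\Gamma_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
These are classical; see \cite{CNS}, \cite[Section 2]{HS} and \cite[Chapter XV]{Li}. We recall why (4) holds on all of $\Gamma_k$. By (3), the ratios $\sigma_{j+1}/\sigma_j$, $0\leq j\leq k$, are nonincreasing in $j$ there. Since $\sigma_{j+1}(t,\lambda)=t\sigma_j(\lambda)+\sigma_{j+1}(\lambda)$, this and (2) show that the cone $\Gamma_{k+1}$ of $\mathbb R^{N+1}$ equals
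\[
\{(t,\lambda):\ \lambda\in\Gamma_k,\ t>-\sigma_{k+1}(\lambda)/\sigma_k(\lambda)\}.
\]
Its convexity gives (4).
\end{proof}

From now on $F=\sigma_{n-1}$ in $n$ variables. By (2), on $\Gamma_{n-1}$ we have $F^{ii}=\sigma_{n-2}(\lambda|i)>0$ and $F^{ii,jj}=\sigma_{n-3}(\lambda|ij)>0$ for $i\neq j$. Expanding in $\lambda_1$ and $\lambda_j$ gives
\begin{equation}\label{diff}
F^{jj}=F^{11}+(\lambda_1-\lambda_j)F^{11,jj}\qquad(j>1).
\end{equation}
The next two bounds are also well known.

\begin{proposition}\label{bounds}
If $\lambda\in\Gamma_{n-1}$ and $\lambda_1\geq\cdots\geq\lambda_n$, then
\[
\lambda_n\geq-\frac{\lambda_1}{n-1},\qquad \lambda_1F^{11}\geq\frac{n-1}nF.
\]
\end{proposition}

\begin{proof}
Repeated use of (2) gives $\lambda_{n-1}+\lambda_n>0$, so only $\lambda_n$ can be nonpositive. For each $i$, the number $F/F^{ii}-\lambda_i=\sigma_{n-1}(\lambda|i)/\sigma_{n-2}(\lambda|i)$ is therefore either nonpositive, or equal to $(\sum_{j\neq i}1/\lambda_j)^{-1}$ with all these $\lambda_j$ positive. Hence $0<F/F^{ii}\leq\lambda_i+\lambda_1/(n-1)$. Take $i=n$ and $i=1$.
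\end{proof}

A multiple largest eigenvalue is handled by the following form of \cite[Lemma 5]{BCD}.

\begin{lemma}\label{touch}
Let $u\in C^4$ and $\varphi\in C^2$ satisfy $\varphi\geq\lambda_1(\nabla^2u)$ near $x_0$, with equality at $x_0$. Suppose that $\nabla^2u(x_0)$ is diagonal, with entries $\lambda_1=\cdots=\lambda_m>\lambda_{m+1}\geq\cdots\geq\lambda_n$. Then at $x_0$, for every $i$,
\begin{gather}
u_{11i}=\varphi_i,\qquad u_{1ji}=0\quad(1<j\leq m),\label{t1}\\
\varphi_{ii}\geq u_{11ii}+2\sum_{j>m}\frac{u_{1ji}^2}{\lambda_1-\lambda_j}.\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
Let $w\perp e_1$. Evaluate the quadratic form $(\varphi I-\nabla^2u)(x_0+te_i)$ on the vector $e_1+tw$. The resulting function of $t$ is nonnegative and vanishes at $t=0$. Its first two derivatives there give $\varphi_i=u_{11i}$ and
\[
\varphi_{ii}-u_{11ii}-4\sum_{j>1}u_{1ji}w_j+2\sum_{j>m}(\lambda_1-\lambda_j)w_j^2\geq0.
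\]
As $w_2,\dots,w_m$ are arbitrary, \eqref{t1} follows. For \eqref{t2}, take $w_j=u_{1ji}/(\lambda_1-\lambda_j)$ when $j>m$.
\end{proof}

\section{The concavity inequality for the $(n-1)$-Hessian operator}

\begin{proof}[\textbf{Proof of Lemma \ref{key}}]
We may assume that $m=1$ and that no $\lambda_i$ vanishes. Indeed, subtracting a small $\varepsilon>0$ from $\lambda_2,\dots,\lambda_n$ achieves this within $\Gamma_{n-1}$. The new terms in \eqref{conc}, those with $1<i\leq m$, are zero because $\xi_i=0$, and all other terms converge as $\varepsilon\to0$.

Factor $F=as$, where
\[
a=F^{11}=\sigma_{n-2}(\lambda|1),\qquad s=\lambda_1+q,\qquad
q=\frac{\sigma_{n-1}(\lambda|1)}{\sigma_{n-2}(\lambda|1)}=\Big(\sum_{i>1}\frac1{\lambda_i}\Big)^{-1}.
\]
Both $a$ and $s$ are positive, while $q$ may have either sign. Since $(\lambda|1)\in\Gamma_{n-2}$, Proposition \ref{basic} shows that $a^{1/(n-2)}$ and $q$ are concave. Dots will denote derivatives along the line $\lambda+t\xi$ at $t=0$. Thus $\xi_1=\dot s-\dot q$ and $\ddot s=\ddot q$, and the left side of \eqref{conc} is
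\[
Q=-\ddot F+\frac{3\dot F^2}F+2\sum_{i>1}\frac{F^{ii}\xi_i^2}{\lambda_1-\lambda_i}.
\]

We first bound $Q$ from below. Put $\alpha=\dot a/a$, $\tau=\dot s/s$ and $\theta=\frac{2n-1}{2n-3}<2$. The concavity of $a^{1/(n-2)}$ means that $\ddot a/a\leq\frac{n-3}{n-2}\alpha^2$. Hence
\begin{align*}
-\frac{\ddot F}F+\frac{3\dot F^2}{F^2}+\frac{\ddot q}s
&=-\frac{\ddot a}a-2\alpha\tau+3(\alpha+\tau)^2\\
&\geq\tau^2+\frac{\alpha^2}{n-2}+2(\alpha+\tau)^2
\geq\tau^2+\frac{\tau^2}{(n-2)+\frac12}=\theta\tau^2,
\end{align*}
where we applied the Cauchy--Schwarz inequality to $\tau=-\alpha+(\alpha+\tau)$. Write $q_i,q_{ij}$ for the partial derivatives of $q$. For $i>1$ we have $F^{ii}=aq_i+sF^{11,ii}\geq aq_i$. Multiplying the last display by $F=as$, we obtain
\begin{equation}\label{lower}
Q\geq a\Big(\theta\,\frac{\dot s^2}s+2\langle R\xi',\xi'\rangle\Big),\qquad
R_{ij}:=\frac{q_i\delta_{ij}}{\lambda_1-\lambda_i}-\frac12q_{ij}\quad(i,j>1),
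\end{equation}
where $\xi'=(\xi_2,\dots,\xi_n)$. The matrix $R$ is positive semidefinite, because $q$ is concave and $q_i=q^2/\lambda_i^2>0$.

Next we bound $\xi_1^2$ from above. Differentiating $q_i=q^2/\lambda_i^2$ gives $\frac12q_{ij}=q_iq_j/q-q_i\delta_{ij}/\lambda_i$, so that
\[
R_{ij}=\frac{\lambda_1q_i\delta_{ij}}{\lambda_i(\lambda_1-\lambda_i)}-\frac{q_iq_j}q.
\]
Define
\[
v_i=\frac{\lambda_i(\lambda_1-\lambda_i)}{(n-1)q},\qquad
d=\sum_{i>1}q_iv_i=\frac q{n-1}\sum_{i>1}\Big(\frac{\lambda_1}{\lambda_i}-1\Big)=\frac{\lambda_1}{n-1}-q.
\]
Then
\begin{equation}\label{Rv}
(Rv)_i=\frac{q_i}q\Big(\frac{\lambda_1}{n-1}-d\Big)=q_i.
\end{equation}
Consequently $\langle Rv,\xi'\rangle=\dot q$ and $\langle Rv,v\rangle=d$. Since $R\geq0$, we get $d\geq0$ and $\dot q^2\leq d\langle R\xi',\xi'\rangle$. One more use of the Cauchy--Schwarz inequality gives
\begin{equation}\label{upper}
\xi_1^2=(\dot s-\dot q)^2\leq(s+d)\Big(\frac{\dot s^2}s+\langle R\xi',\xi'\rangle\Big).
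\end{equation}
Finally, $s+d=\frac n{n-1}\lambda_1$ and $\theta<2$. So \eqref{lower} and \eqref{upper} yield
\[
Q\geq\frac{\theta a\xi_1^2}{s+d}=\frac{(2n-1)(n-1)}{(2n-3)n}\,\frac{F^{11}\xi_1^2}{\lambda_1}
=(1+\delta)\frac{F^{11}\xi_1^2}{\lambda_1}.\qedhere
\]
\end{proof}

\section{Pogorelov type $C^2$ estimates}

One computation serves both theorems. Its first half turns Lemma \ref{key} into a Jacobi inequality for $\log\lambda_1$; compare \cite[Corollary 2.5]{Yan}.

\begin{lemma}\label{maxp}
Let $\Omega$ be a nonempty bounded open set, and let $u\in C^4(\Omega)\cap C^2(\overline\Omega)$ be admissible with $u=0$ on $\partial\Omega$. Put $f=\sigma_{n-1}(\nabla^2u)$. Let $g\in C^2(\Omega)\cap C(\overline\Omega)$ and $\beta\geq2/\delta$. Then
\[
P=(-u)^\beta e^g\lambda_1
\]
attains a positive maximum at some $x_0\in\Omega$. At that point, in coordinates in which $\nabla^2u(x_0)=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, we have
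\begin{gather}
\frac{u_{11i}}{\lambda_1}+g_i=-\frac{\beta u_i}u,\label{first}\\
\sum_iF^{ii}\Big(g_{ii}-\frac2\beta g_i^2\Big)+\frac1{\lambda_1}\Big(f_{11}-\frac{3f_1^2}f\Big)\leq\frac{(n-1)\beta f}{-u}.\label{second}
\end{gather}
\end{lemma}

\begin{proof}
Since $\Delta u>0$, we have $u<0$ and $\lambda_1>0$ in $\Omega$. So $P$ is continuous on $\overline\Omega$, positive inside and zero on the boundary, and $x_0$ exists. Set
\[
b=\log P(x_0)-\beta\log(-u)-g.
\]
Lemma \ref{touch} applies to $\varphi=e^b$, and we compute at $x_0$. By \eqref{t1}, $u_{11i}=\lambda_1b_i$, which is \eqref{first}. Put $\xi_i=u_{ii1}$. Again by \eqref{t1}, $\xi_1=\varphi_1$ and $\xi_j=\varphi_j=0$ for $1<j\leq m$.

The function $f$ is the sum of the principal minors of $\nabla^2u$ of order $n-1$. Differentiating it gives
\[
f_1=\sum_iF^{ii}\xi_i,\qquad
f_{11}=\sum_iF^{ii}u_{11ii}+\sum_{i\neq j}F^{ii,jj}(\xi_i\xi_j-u_{ij1}^2).
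\]
Multiply \eqref{t2} by $F^{ii}$, sum over $i$ and substitute the formula for $f_{11}$. Of the squares of third derivatives, which all have nonnegative coefficients, keep only $u_{1jj}^2=\xi_j^2$ and $u_{11j}^2=\varphi_j^2$ with $j>m$. This gives
\begin{align*}
\sum_iF^{ii}\varphi_{ii}
&\geq f_{11}-\sum_{i\neq j}F^{ii,jj}\xi_i\xi_j+2\sum_{j>m}\frac{F^{jj}\xi_j^2}{\lambda_1-\lambda_j}\\
&\qquad+2\sum_{j>m}\Big(F^{11,jj}+\frac{F^{11}}{\lambda_1-\lambda_j}\Big)\varphi_j^2\\
&\geq f_{11}-\frac{3f_1^2}f+(1+\delta)\frac{F^{11}\varphi_1^2}{\lambda_1}+2\sum_{j>m}\frac{F^{jj}\varphi_j^2}{\lambda_1-\lambda_j},
\end{align*}
by Lemma \ref{key} and \eqref{diff}. Proposition \ref{bounds} gives $\lambda_1-\lambda_j\leq\frac32\lambda_1$, so $2/(\lambda_1-\lambda_j)\geq(1+\delta)/\lambda_1$. Since $\varphi_i=\lambda_1b_i$ and $\varphi_{ii}=\lambda_1(b_{ii}+b_i^2)$, we arrive at
\begin{equation}\label{jacobi}
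\sum_iF^{ii}b_{ii}\geq\delta\sum_iF^{ii}b_i^2+\frac1{\lambda_1}\Big(f_{11}-\frac{3f_1^2}f\Big).
\end{equation}
On the other hand, the definition of $b$ and the bound $2/\beta\leq\delta$ give
\[
b_{ii}=\frac{\beta\lambda_i}{-u}+\frac{(b_i+g_i)^2}\beta-g_{ii}
\leq\frac{\beta\lambda_i}{-u}+\delta b_i^2+\frac2\beta g_i^2-g_{ii}.
\]
Inserting this in \eqref{jacobi} and using $\sum_iF^{ii}\lambda_i=(n-1)f$ proves \eqref{second}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Apply Lemma \ref{maxp} with
\[
g=\frac B2|\nabla u|^2,\qquad\beta=\max\Big\{\frac2\delta,\ 4B\sup_\Omega|\nabla u|^2\Big\},
\]
where $B>0$ is chosen below. Since $|\nabla^2u|\leq\sqrt n\,\lambda_1$ by Proposition \ref{bounds}, it suffices to bound $P(x_0)$. We may assume $\lambda_1(x_0)\geq1$. In what follows, $C$ depends only on the quantities listed in the theorem, and not on $B$ or $\beta$.

Differentiating $f=\psi(x,u,\nabla u)$ at $x_0$ gives
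\begin{equation}\label{chain}
|f_j-\psi_{p_j}\lambda_j|\leq C,\qquad
\frac1{\lambda_1}\Big(f_{11}-\frac{3f_1^2}f\Big)\geq\sum_j\psi_{p_j}\frac{u_{11j}}{\lambda_1}-C\lambda_1.
\end{equation}
The regularity $\psi\in C^{1,1}$ is enough here. Indeed $f\in C^2$, and with $Z=(x,u,\nabla u)$, difference quotients of $f_1=D\psi(Z)\cdot\partial_1Z$ show that
\[
|f_{11}-D\psi(Z)\cdot\partial_1^2Z|\leq C|\partial_1Z|^2\leq C\lambda_1^2.
\]

Next, $g_i=Bu_i\lambda_i$, so $\frac2\beta g_i^2\leq\frac B2\lambda_i^2$. Also $g_{ii}=B\lambda_i^2+B\sum_ju_ju_{iij}$ and $\sum_iF^{ii}u_{iij}=f_j$. Therefore
\begin{align*}
\sum_iF^{ii}\Big(g_{ii}-\frac2\beta g_i^2\Big)
&\geq\frac B2\sum_iF^{ii}\lambda_i^2+B\sum_ju_jf_j\\
&\geq\frac B3f\lambda_1+\sum_j\psi_{p_j}g_j-CB,
\end{align*}
by \eqref{chain} and the bound $F^{11}\lambda_1\geq\frac23f$ of Proposition \ref{bounds}. Insert this and \eqref{chain} in \eqref{second}. By \eqref{first}, the terms containing $\psi_{p_j}$ add up to $-\beta\sum_j\psi_{p_j}u_j/u$. We conclude that
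\[
\frac B3f\lambda_1\leq C\Big(\lambda_1+B+\frac\beta{-u}\Big).
\]
With this $C$, choose $B=3(C+1)/\inf_\Omega f$. Then $(-u)\lambda_1\leq C(B\sup_\Omega|u|+\beta)$ at $x_0$. As $\beta\geq1$, this bounds $P(x_0)$.
\end{proof}

\section{The rigidity theorem for $(n-1)$-Hessian equations}

\begin{proof}[\textbf{Proof of Theorem \ref{rigid}}]
We rescale as in \cite{LRW,Tu}. An admissible $C^2$ solution is smooth by elliptic regularity \cite[Lemma 17.16]{GT}. After subtracting a constant from $u$ and enlarging $c_0$, we may assume that $u(0)=0$ and $u\geq c|x|^2-c_0$ on all of $\mathbb R^n$. For $r\geq1$ put
\[
w(y)=r^{-2}u(ry)-1,\qquad\Omega_r=\{w<0\}.
\]
Then $w$ is admissible, $\sigma_{n-1}(\nabla^2w)=1$ and $0\in\Omega_r$. In $\Omega_r$ we have $-w\leq1+c_0$ and $|y|^2\leq\rho:=(1+c_0)/c$.

Apply Lemma \ref{maxp} to $w$ on $\Omega_r$, with $g=\frac12|y|^2$ and $\beta=\max\{2/\delta,4\rho\}$. At the maximum point of $P$, inequality \eqref{second} gives
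\[
\sigma_{n-2}=\frac12\sum_iF^{ii}\leq\frac{(n-1)\beta}{-w}.
\]
Newton's inequalities and $\sigma_1(\lambda|1)>0$ give
\[
\sigma_{n-2}^{\,n-2}\geq c(n)\,\sigma_1\,\sigma_{n-1}^{\,n-3}\geq c(n)\lambda_1
\]
with $c(n)>0$. So $(-w)^{n-2}\lambda_1$ is bounded at that point, independently of $r$. Since $\beta\geq n-2$, it follows that
\[
(-w)^\beta|\nabla^2w|\leq C(n,c,c_0)\quad\text{in }\Omega_r.
\]
Fix $x\in\mathbb R^n$, take $y=x/r$ and let $r\to\infty$. Then $w(y)\to-1$ and $\nabla^2w(y)=\nabla^2u(x)$, so $|\nabla^2u(x)|\leq C(n,c,c_0)$.

The eigenvalues of $\nabla^2u$ thus stay in a compact subset of $\Gamma_{n-1}$, and the concave equation $\sigma_{n-1}^{1/(n-1)}(\nabla^2u)=1$ is uniformly elliptic along $u$. The Evans--Krylov estimate \cite[Section 17.4]{GT} gives $\gamma\in(0,1)$ and $C$, independent of $r$, such that
\[
[\nabla^2u]_{C^\gamma(B_r)}\leq Cr^{-\gamma}\sup_{B_{2r}}|\nabla^2u|.
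\]
Letting $r\to\infty$ shows that $\nabla^2u$ is constant.
\end{proof}

\end{document}
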